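\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\underline{m}}
\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}

\begin{document}

\title{A short proof of the adaptive relaying rate for streaming erasure codes in a three node network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source streams messages to a destination through a relay. The two links erase up to $N_1$ and $N_2$ packets, and each message is due $T$ time slots after it is created. Facenda et al.\ established an achievable rate for a relay that reacts to the erasures it sees. Their relay forwards symbols corrupted by earlier messages, and changes the rate of a message during its transmission by means of a greedy algorithm. This paper proves the same theorem, for all feasible parameters and with the same overhead bound, using neither device. A different source code gives the relay interference-free Reed--Solomon symbols of every lost message. The relay then forwards each message at one fixed rate, which it reads off from the number of erasures that can still occur. The proof needs only polynomial interpolation and a Vandermonde matrix. A closed-form variant of the relay attains the same rate when erasures are limited only within sliding windows.
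\end{abstract}

\begin{IEEEkeywords}
Streaming, Low-Latency, Adaptive Relay, Forward Error Correction, Packet Erasure Channel, Reed--Solomon Codes
\end{IEEEkeywords}

\section{Introduction}

In video calls, cloud gaming and other interactive services, a packet that misses its deadline is as good as lost. The deadline often leaves no time for a retransmission, so losses have to be repaired by forward error correction. Codes designed for this purpose are known as streaming codes. For a single link, they were studied under burst erasures in \cite{MS}, under limits on the number or the burst length of erasures in \cite{LH}, and under a combination of burst and isolated erasures in \cite{BKTA}.

Such traffic commonly passes through an intermediate server, which leads to the three-node network of Fong et al.\ \cite{Fong} and to its multi-hop extension \cite{Multi}. The relay in \cite{Fong} transmits the same packets whatever erasures it observes. Facenda et al.\ \cite{Adaptive}, following the preliminary paper \cite{ITW}, showed that a relay which uses its observations can do better when the second link is the worse one.

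Their proof has two difficult parts. First, the source interleaves maximum distance separable (MDS) codes along diagonals, so the relay may obtain only ``estimates'' of lost symbols, that is, symbols mixed with earlier messages. The destination removes this interference by an induction over time. Second, a greedy algorithm revises the rate of a lost message as further erasures occur. A case analysis, built around the last slot in which the relay runs short of symbols, shows that enough symbols arrive.

In this paper we give a proof of their achievability theorem in which both parts disappear. Each message is forwarded at a constant rate and is decoded without reference to any other message. The whole argument is contained in Sections~\ref{sec:par}--\ref{sec:relay} and uses no result of the earlier papers.

\subsection{Related Works}

The closest work is \cite{Adaptive}, whose argument is, to our knowledge, the only earlier proof of this rate for all parameters. We keep from it the idea of giving different messages different rates, the list of rates itself, the resulting relay packet size, and the header that reports the erasure pattern. Kaleem, Facenda and Khisti \cite{Subset} simplify the code of \cite{Adaptive} by allowing only two rates. This shrinks the packets and the field, but it gives up some rate, and it still uses estimates and a rate-switching algorithm. The case of an almost reliable first link is examined in \cite{State}. Recent work on burst erasures \cite{Wang} also has the relay forward mixtures of current and past symbols.

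Two of our ingredients are classical. Encoding each message separately and spreading it evenly over its time window is the intrasession coding of Leong and Ho \cite{LH}. Sending a syndrome to a receiver that already holds most of the data goes back to Wyner \cite{Wyner}, and its MDS form is familiar from index coding \cite{BK}. What we add is to take the syndrome of \emph{coded shares} of the recent messages, and to set the rate of a lost message from the erasures that \emph{precede} it.

\section{System Model}

We use the model of \cite{Adaptive}, and write $[a:b]$ for the set of integers $i$ with $a\le i\le b$. In each slot $t=0,1,2,\ldots$ the source gets a message $\m(t)\in\F_q^k$, and $\m(t)=\underline{0}$ for $t<0$. It sends a source packet $\x(t)\in\F_q^{n_1}$ that depends on $\m(0),\ldots,\m(t)$. The relay observes either $\x(t)$ or an erasure mark. In the same slot it sends a relay packet $\y(t)\in\F_q^{n_2}$ that depends on all its observations so far. The destination observes either $\y(t)$ or an erasure mark, and must output $\m(t)$ in slot $t+T$. These encoders and decoders form an \emph{$(n_1,n_2,k,T)_q$ streaming code}, whose \emph{rate} is $k/\max(n_1,n_2)$.

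\begin{definition}[Achievability]\label{def:ach}
A streaming code is \emph{$(N_1,N_2,T)$-achievable} if the destination outputs every message correctly whenever, in total, at most $N_1$ source packets and at most $N_2$ relay packets are erased.
\end{definition}

As in \cite{Adaptive}, only the feasible parameters $N_1+N_2\le T$ are considered. Otherwise, erasing the first $N_1$ source packets and the next $N_2$ relay packets hides $\m(0)$ until after its deadline. Section~\ref{sec:sliding} treats the more demanding model in which the limits $N_1$ and $N_2$ apply only within sliding windows.

\section{Proposed Scheme}\label{sec:scheme}

We first state the result, which is Theorem~1 of \cite{Adaptive}. The main ideas and an example come next, followed by the construction and its proof.

\begin{theorem}\label{thm:main}
Let $N_1,N_2,T$ be non-negative integers with $N_1+N_2\le T$, let $q$ be a prime power, and let $c$ be a positive integer. There is an $(N_1,N_2,T)$-achievable $(n_1,n_2,k,T)_q$ streaming code of rate $\min(R_1,R_2)$, where
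\begin{align}
R_1&=\frac{T+1-N_1-N_2}{T+1-N_2},\\
R_2&=\frac{T+1-N_2}{T+1+\sum_{i=0}^{N_1}\frac{N_1-i}{T+1-N_2-(N_1-i)}+\delta},
\end{align}
and $0\le\delta\le\frac1c\lceil (T+1)\log_q2\rceil$.
\end{theorem}

\subsection{Main Ideas}

Let $L=T+1-N_2$. We view each message as a polynomial, so that enough of its values, at any distinct points, determine it.

\subsubsection{A syndrome of shares}
A source packet contains the current message and $N_1$ parity checks on a list of blocks of values, called shares. The list has one share from each of the previous $L-1$ messages. The relay can compute all but at most $N_1$ of these shares by itself, and the checks give it the rest. Hence each packet it receives yields new, uncorrupted values of \emph{every} recently lost message.

\subsubsection{One rate per message}
If a lost message can be affected by at most $j$ erasures, the relay waits $j$ slots and then sends a fraction $1/(L-j)$ of it per slot until the deadline. The relay need not learn $j$ from the future: it can take $j=N_1$ for the first lost message, $j=N_1-1$ for the second, and so on. These numbers are distinct, and this is exactly what produces the sum in $R_2$.

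\subsection{Example}

Take $N_1=2$, $N_2=3$ and $T=6$, as in the example of \cite{Adaptive}. Then $L=4$. A message is a polynomial $f_t$ with $24$ coefficients, and its shares $\sigma_1(t),\sigma_2(t),\sigma_3(t)$ hold $12$ values each. Suppose that $\x(4)$ and $\x(6)$ are erased. The packet $\x(5)$ reveals $\sigma_1(4)$. The packet $\x(7)$ contains
\[
\sigma_1(6)+\sigma_2(5)+\sigma_3(4)\quad\text{and}\quad
\gamma_1\sigma_1(6)+\gamma_2\sigma_2(5)+\gamma_3\sigma_3(4),
\]
with distinct constants $\gamma_d$. Since the relay knows $f_5$, it finds both $\sigma_1(6)$ and $\sigma_3(4)$. It now knows $f_4$, and one slot later it knows $f_6$.

The relay sends $12$ values of $f_4$ per slot after waiting two slots, and $8$ values of $f_6$ per slot after waiting one. Every other message is sent at once, at $6$ values per slot; see Table~\ref{tab:ex}. Any three erasures on the second link leave at least $24$ values of each message. Ignoring the header, the rate is $24/50$.

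\begin{table}[ht]
\centering
\caption{Values sent by the relay when $\x(4)$ and $\x(6)$ are erased.}\label{tab:ex}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
Time & 4&5&6&7&8&9&10&11&12\\ \hline
Values of $f_4$ & 0&0&12&12&12&12&12&0&0\\
Values of $f_6$ & 0&0&0&8&8&8&8&8&8\\
Values of other messages & 24&30&30&30&30&30&30&36&36\\ \hline
Total & 24&30&42&50&50&50&50&44&44\\ \hline
\end{tabular}
\end{table}

\subsection{Code Parameters}\label{sec:par}

Recall that $L=T+1-N_2$, so $N_1<L\le T+1$. Define the integers
\begin{equation}
K=L(L-1)\cdots(L-N_1),\qquad w_j=\frac{K}{L-j}\quad\text{for } j\in[0:N_1],
\end{equation}
and note that $w_0\le w_1\le\cdots\le w_{N_1}$. Choose $r\ge c$ with $q^r\ge(T+1)K$. We work in the field $\F=\F_{q^r}$, storing each element as $r$ symbols of $\F_q$.

Set $k=rK$, and read $\m(t)$ as the coefficients of a polynomial $f_t$ over $\F$ of degree less than $K$. The values of $f_t$ at any $K$ distinct points of $\F$ determine $\m(t)$.

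\subsection{Source-to-Relay Encoding}

Fix disjoint sets $B_1,\ldots,B_{L-1}\subseteq\F$, each of size $w_{N_1}$, and distinct nonzero elements $\gamma_1,\ldots,\gamma_{L-1}\in\F$. The $d$th \emph{share} of $\m(t)$ is the vector $\sigma_d(t)=(f_t(\alpha))_{\alpha\in B_d}$. The source packet $\x(s)$ consists of $\m(s)$ and the $N_1$ vectors
\begin{equation}\label{eq:parity}
p_a(s)=\sum_{d=1}^{L-1}\gamma_d^{\,a}\,\sigma_d(s-d),\qquad a\in[0:N_1-1].
\end{equation}
Thus $n_1=r(K+N_1w_{N_1})=rLw_{N_1}$, and $k/n_1=(L-N_1)/L=R_1$.

\begin{proposition}\label{prop:share}
If $\x(t)$ is erased and $\x(t+d)$ is received, where $d\in[1:L-1]$, then the relay can compute $\sigma_d(t)$ at time $t+d$.
\end{proposition}
\begin{IEEEproof}
Put $s=t+d$, and let $D$ be the set of $e\in[1:L-1]$ for which $\x(s-e)$ is erased. Then $d\in D$ and $|D|\le N_1$. For $e\notin D$ the relay knows $\m(s-e)$, so it can subtract the corresponding terms from \eqref{eq:parity}. It obtains $\sum_{e\in D}\gamma_e^{\,a}\sigma_e(s-e)$ for $a\in[0:|D|-1]$. This Vandermonde system determines $\sigma_e(s-e)$ for every $e\in D$.
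\end{IEEEproof}

Call a point \emph{available} for $f_t$ once it lies in a set $B_d$ whose share has been obtained in this way. If $\x(t)$ is received, or once $K$ points are available, the relay knows $f_t$, and we call every point of $\F$ available. The relay can evaluate $f_t$ at all available points, and the set of these points depends only on the erasure pattern of the first link.

\subsection{Relay-to-Destination Encoding}\label{sec:relay}

At time $t$ the relay assigns to $\m(t)$ the delay
\begin{equation}\label{eq:delay}
j(t)=\begin{cases}
0,&\text{if $\x(t)$ is received},\\
N_1-\bigl|\{u<t:\x(u)\text{ is erased}\}\bigr|,&\text{if $\x(t)$ is erased}.
\end{cases}
\end{equation}
The erased packets get distinct delays in $[1:N_1]$. Moreover, if $\x(t)$ is erased, then at most $j(t)$ of the packets $\x(t),\x(t+1),\ldots$ are erased. The relay follows a single rule.

\begin{quote}
\emph{In each of the slots $t+j(t),\ldots,t+T$, send the values of $f_t$ at $w_{j(t)}$ available points not yet used for $f_t$.}
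\end{quote}

The relay takes the first such points in a fixed ordering of $\F$, and lists the values in each packet by increasing $t$.

\begin{proposition}\label{prop:supply}
The relay always has enough available points to follow the rule.
\end{proposition}
\begin{IEEEproof}
Write $j=j(t)$. For each $d\in[j:T]$ we need $(d+1-j)w_j$ points to be available at time $t+d$. This number is at most $(T+1)K\le|\F|$, so there is nothing to prove once the relay knows $f_t$. In particular, we may assume that $\x(t)$ is erased.

For $d\in[j:L-1]$, at least $d+1-j$ of the packets $\x(t),\ldots,\x(t+d)$ are received. By Proposition~\ref{prop:share}, each supplies a different share, with $w_{N_1}\ge w_j$ points, as required. At $d=L-1$ this gives at least $(L-j)w_j=K$ points, so from then on the relay knows $f_t$.
\end{IEEEproof}

\subsubsection{Length of the Relay Packets}
The packet $\y(s)$ carries at most $w_{j(t)}$ values of $f_t$ for each $t\ge0$ in $[s-T:s]$, and no other values. Since no nonzero delay occurs twice, it carries at most
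\begin{equation}\label{eq:W}
W=(T+1)w_0+\sum_{j=1}^{N_1}(w_j-w_0)
\end{equation}
values. The relay pads the list with zeros to length $W$. It adds a header of $h=\lceil(T+1)\log_q2\rceil$ symbols of $\F_q$, which records which of $\x(s-T),\ldots,\x(s)$ were erased. Hence $n_2=rW+h$. Using $k=rLw_0$ and $(w_j-w_0)/w_0=j/(L-j)$, we get
\[
\frac{k}{n_2}=\frac{L}{T+1+\sum_{j=1}^{N_1}\frac{j}{L-j}+\delta},\qquad
\delta=\frac{h}{rw_0}\le\frac hc .
\]
After the substitution $j=N_1-i$, this is $R_2$.

\subsubsection{Recovery at the Destination}

\begin{proposition}\label{prop:decode}
The destination can recover $\m(t)$ at time $t+T$.
\end{proposition}
\begin{IEEEproof}
On receiving $\y(s)$, the destination knows which of $\x(0),\ldots,\x(s)$ were erased. Indeed, the header of $\y(s)$ covers the slots $[s-T:s]$. A slot $u<s-T$ is covered by each of $\y(u),\ldots,\y(u+T)$, and one of these was received because $N_2\le T$. The destination can therefore repeat the choices of the relay, and it knows the polynomial and the point behind every value it receives.

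The values of $f_t$ occupy $T+1-j(t)$ relay packets, the last of them being $\y(t+T)$. At least $T+1-j(t)-N_2=L-j(t)$ of these packets arrive. They give the values of $f_t$ at $(L-j(t))\,w_{j(t)}=K$ or more distinct points, which determine $\m(t)$.
\end{IEEEproof}

The code is thus $(N_1,N_2,T)$-achievable, with $k/n_1=R_1$ and $k/n_2=R_2$. This proves Theorem~\ref{thm:main}.

\section{Sliding-Window Erasures}\label{sec:sliding}

Remark~1 of \cite{Adaptive} also considers links that erase at most $N_1$ and $N_2$ packets in every $T+1$ consecutive slots, with no limit on the total. The delays \eqref{eq:delay} rely on the total limit in Definition~\ref{def:ach}, so the relay above does not cover these links. The source code does, and a small change to the relay suffices.

\begin{theorem}\label{thm:sliding}
With the same $k$, $n_1$ and $n_2$ as in Section~\ref{sec:scheme}, there is a streaming code that recovers every message on time whenever each window of $T+1$ consecutive slots contains at most $N_1$ erased source packets and at most $N_2$ erased relay packets.
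\end{theorem}

By time $t+d$, for $d\ge j(t)$, the relay of Section~\ref{sec:scheme} has sent $(d+1-j)w_j$ values of $f_t$, where $j=j(t)$. We keep this formula, but let $j$ count the erasures observed since time $t$. That count is the one used in \cite{Adaptive}; the formula takes the place of the greedy algorithm and its case analysis, and estimates are still not needed. The proof is in the Appendix.

\section{Conclusion}

We have given a short, self-contained proof of the adaptive relaying rate of Facenda et al. A syndrome of Reed--Solomon shares removes the interference between messages, and the remaining erasure budget fixes the rate of each message in advance. One formula extends the result to sliding windows. We have not tried to reduce the packet size, and it would be interesting to combine the present source code with the short codes of \cite{Subset}.

\appendix

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sliding}]
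Keep the source code, the header, and the way points are chosen and listed. Proposition~\ref{prop:share} still holds, since its proof counts erasures in only $L-1\le T$ consecutive slots.

Fix $t$ and let $d\in[0:T]$. If $\x(t)$ is received, put $j_d=0$. Otherwise let $j_d\le N_1$ be the number of erased source packets in $[t:t+\min(d,L-1)]$. Define
\[
A_d=(d+1-j_d)\,w_{j_d},\qquad A_{-1}=0 .
\]
In slot $t+d$ the relay sends the values of $f_t$ at $A_d-A_{d-1}$ unused available points. We claim that
\begin{equation}\label{eq:step}
0\le A_d-A_{d-1}\le w_{j_d}.
\end{equation}
For $d=0$ the difference is $0$ or $w_0$. For $d\ge1$ and $j_d=j_{d-1}$ it is $w_{j_d}$. In the remaining case, $j_d=j_{d-1}+1=:j$ and $j-1\le d\le L-1$, so that
\[
A_d-A_{d-1}=(d+1-j)(w_j-w_{j-1})=\frac{d+1-j}{L-j+1}\,w_j\in[0,w_j].
\]

\emph{Availability.} Since $A_d\le|\F|$, we may assume that $\x(t)$ is erased. For $d\le L-1$, exactly $d+1-j_d$ of $\x(t),\ldots,\x(t+d)$ are received, so at least $A_d$ points are available by Proposition~\ref{prop:share}. Since $A_{L-1}=K$, the relay knows $f_t$ from time $t+L-1$ on.

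\emph{Length.} Fix a slot $s$ and let $t\in[s-T:s]$. If $\x(t)$ is received, then $f_t$ contributes $w_0$ values to $\y(s)$. If it is erased, then by \eqref{eq:step} it contributes at most $w_i$, where $i\in[1:N_1]$ is the number of erased source packets in $[t:s]$. Different erased packets have different $i$, so the total is at most the number $W$ in \eqref{eq:W}.

\emph{Recovery.} Any $T+1$ consecutive relay packets include a received one, so the destination identifies the values as in Proposition~\ref{prop:decode}. Let $J=j_T$. The relay sends $A_T=(T+1-J)w_J$ values of $f_t$ in $[t:t+T]$. By \eqref{eq:step}, and because $j_d\le J$, no slot carries more than $w_J$ of them. Hence at least $(T+1-J-N_2)w_J=K$ values arrive by time $t+T$.
\end{IEEEproof}

\end{document}
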